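\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\PVE}{\mathrm{PVE}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Distribution-free inference on the proportion of variance explained in principal component analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The proportion of variance explained (PVE) that accompanies a principal component analysis is computed on the data that produced the components. In high dimensions it can exceed, by a constant, the PVE of the same components in the population. Existing finite-sample remedies assume Gaussian noise of known variance, withhold data from the fit, or leave an error of order $\sqrt{k/n}$ for $k$ components and $n$ observations.

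We construct a confidence band for the population PVE of the first $k$ components fitted to \emph{all} of the data. It has finite-sample coverage in every dimension and for every distribution with support of known diameter. Coverage is simultaneous over $k$, so $k$ may be chosen by any rule. When linear projections of the data have bounded kurtosis, the width is of order $n^{-1/2}$ up to logarithmic factors for all $k$ at once, and this rate is optimal. Without that condition, the width is at most of order $n^{-1/4}$ up to logarithmic factors. Neither bound involves the dimension or a population eigengap, and the observed eigengap enters at most through its logarithm. The main technical step is an anti-concentration inequality for sample eigenvalues that needs only a fourth-moment condition.
\end{abstract}

\noindent{\it Keywords:} Principal Component Analysis, Proportion of Variance Explained, Distribution-Free Inference, Simultaneous Inference, Scree Plot

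\section{Introduction}

Principal component analysis (PCA) replaces $p$ features by $k$ linear combinations of them (Jolliffe, 2002). Given $n$ observations, it retains the span of the $k$ leading eigenvectors of the sample covariance matrix. That span is then used for plotting, clustering or prediction, often on new observations. The usual evidence that little has been lost is the proportion of variance explained (PVE), namely the share of the sum of the sample eigenvalues that comes from the first $k$. The same eigenvalues, displayed in a scree plot, are used to choose $k$ (Cattell, 1966).

The reported PVE is a training-set quantity, whereas the analyst wants to know the share of the \emph{population} variance that lies in the fitted span. The two can be far apart. If $p=n$ and the features are independent and identically distributed, then by the Marchenko--Pastur law the first $n/2$ components have a sample PVE near $0.89$, while their population PVE is $0.5$. A held-out sample does not resolve the problem, because it assesses a different span. For instance, if the data are Gaussian and isotropic on an unknown subspace of dimension $n-1$, then the full sample recovers all of the variance and the span of half the sample contains about half of it.

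Perry, Panigrahi, Bien and Witten (2024) posed the problem of inference on the PVE of the \emph{sample} components, allowing for a data-driven choice of $k$. Building on Choi, Taylor and Tibshirani (2017), they obtained conditionally valid intervals when the data are a fixed matrix plus independent Gaussian noise of known variance. Their intervals require data thinning, so they concern the components of a noisier copy of the data, and they can cover all of $[0,1]$ for weak components. This leaves a basic question: can one certify the PVE of the components actually computed, without a noise model and without giving up data?

Two other lines of work bear on this question. For bounded data, Shawe-Taylor et al.\ (2005) bound the population PVE from below by the sample PVE minus a penalty of order $\sqrt{k/n}$. Blanchard, Bousquet and Zwald (2007) and Rei\ss{} and Wahl (2020) give faster rates, for the reconstruction error or the excess risk, under conditions on the spectrum. Haddouche, Guedj and Shawe-Taylor (2020) give penalties that depend on the cardinality of the sample space. None of these results determines the population PVE in general when $k$ is comparable to $n$. In random matrix theory, Ledoit and P\'ech\'e (2011) found the limiting population variance of sample eigenvectors for linear transforms of independent variables, and estimates based on splitting or cross-validation were studied by Lam (2016), Bartz (2016) and Lamrani, Bongiorno and Potters (2025). Recent local laws allow dependent coordinates, provided that quadratic forms concentrate (Fan et al., 2026; Ma and Misiakiewicz, 2026). These results can be very precise within their models, but they do not give distribution-free intervals.

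We answer the question for independent and identically distributed observations. Our contributions are as follows.
\begin{enumerate}
\item We construct a band with finite-sample simultaneous coverage of the population PVE of the full-sample components, for every bounded distribution (Theorem~\ref{thm:coverage}). All of its constants are explicit.
\item We prove that its width is of order $n^{-1/2}$ under bounded kurtosis, and at most of order $n^{-1/4}$ in general, up to logarithmic factors and uniformly in $k$ and $p$ (Theorem~\ref{thm:width}). The kurtosis need not be known.
\item We show that no valid interval improves on $n^{-1/2}$ (Theorem~\ref{thm:lower}).
\item We bound the local density of sample eigenvalues under a fourth-moment condition, and deduce that PCA is stable even in the absence of an eigengap (Propositions~\ref{prop:density} and~\ref{prop:stability}).
\end{enumerate}
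Thus, under bounded kurtosis, the data used to fit the components also certify them, at the worst-case rate that a second sample of size $n$ would provide, up to logarithms.

The band rests on a telescoping sum over nested subsamples. This device is familiar from multilevel Monte Carlo (Giles, 2008), from the analysis of stable algorithms (Bousquet, Klochkov and Zhivotovskiy, 2020), and from recursive PAC-Bayes bounds (Wu et al., 2024). The difficulty for PCA is that the usual stability estimates divide by an eigengap, and most sample eigengaps are tiny.

Section~\ref{sec:prelim} defines the estimand, Section~\ref{sec:inference} constructs the band, and Section~\ref{sec:width} bounds its width. Section~\ref{sec:discussion} discusses what remains open. Proofs are in the Appendix.

\section{Preliminaries for inference on the PVE}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_*$ for the trace norm, and $a_1(H)\ge a_2(H)\ge\cdots$ for the eigenvalues of a symmetric matrix $H$. A scalar added to a matrix denotes that multiple of the identity.

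\subsection{A model for PCA}

Let $n\ge8$ and $p\ge1$. We assume only that
\begin{equation}\label{eq:model}
X_1,\dots,X_n\in\RR^p\ \text{are i.i.d., with support of diameter at most }1 .
\end{equation}
Any known bound on the diameter reduces to this case by rescaling. Unbounded data are treated in Remark~\ref{rem:unbounded}. The mean $\mu$ and covariance $\Sigma\ne0$ are unknown.

For $t\le n$, let $C_t=\sum_{i\le t}(X_i-\bar X_t)(X_i-\bar X_t)^\top$ be the centered scatter matrix of the first $t$ observations. For $1\le k\le\min(n,p)$, let $P_{k,t}$ be the projection onto its first $k$ eigenvectors. Ties may be broken by any measurable rule based on $X_1,\dots,X_t$. We abbreviate $P_k=P_{k,n}$ and $a_k=a_k(C_n)$, with $a_{p+1}=0$. Thus $P_k$ is the output of ordinary PCA, and $a_k\le n/k$.

\subsection{A population parameter for the PVE}

Our estimand is the cumulative population PVE of the fitted components,
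\begin{equation}\label{eq:estimand}
\PVE_k=\frac{V_k}{\tr\Sigma},\qquad V_k=\tr(P_k\Sigma).
\end{equation}
It is the fraction of the variance of a new observation that survives projection by $P_k$. As in Perry et al.\ (2024), the estimand depends on the data through the sample components. The model is different, since our rows are random while their mean matrix is fixed. If the rows are i.i.d.\ signals plus independent isotropic noise of variance $\sigma^2$, then the fraction of signal variance captured is $(V_k-k\sigma^2)/(\tr\Sigma-p\sigma^2)$.

\subsection{Decomposing the estimand}

To remove the mean, we pair the observations starting from the end of the sample:
\[
Z_j=\frac{X_{n-2j+2}-X_{n-2j+1}}{\sqrt2}\quad(j\le N=\lfloor n/2\rfloor),\qquad S=\frac1N\sum_{j\le N}Z_jZ_j^\top .
\]
The $Z_j$ are i.i.d., with $\EE Z_jZ_j^\top=\Sigma$ and $\|Z_j\|^2\le1/2$. Let $J=\lfloor\log_2(n/4)\rfloor$, and for $1\le\ell\le J$ define
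\[
Q_{k,\ell}=P_{k,\,n-2^{\ell+1}},\qquad Q_{k,J+1}=0,\qquad \Delta_{k,\ell}=Q_{k,\ell}-Q_{k,\ell+1}.
\]
For any depth $d\in\{1,\dots,J+1\}$,
\begin{equation}\label{eq:telescope}
V_k=\tr\{(P_k-Q_{k,d})\Sigma\}+\sum_{\ell=d}^J\tr(\Delta_{k,\ell}\Sigma).
\end{equation}
The matrix $\Delta_{k,\ell}$ is independent of $Z_1,\dots,Z_{2^\ell}$, so the $\ell$th summand has its own held-out sample. When that sample is small, $\Delta_{k,\ell}$ compares fits to nearly the same data, and one can hope that it is small too. The first term has no held-out sample, and we control it by a bound that is uniform over all matrices.

\section{Conducting inference on the PVE}\label{sec:inference}

\subsection{Confidence intervals}

Fix $\alpha\in(0,1)$ and put $L=\log(5n^2/\alpha)$. Let $\bar\zeta_{k,\ell}$ and $\hat v_{k,\ell}$ be the sample mean and the unbiased sample variance of $Z_j^\top\Delta_{k,\ell}Z_j$ over $j\le2^\ell$. With $\Lambda=\{16L\cdot2^j:0\le j\le J+2\}$, define
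\begin{align*}
r_{k,\ell}&=\sqrt{\frac{2L\hat v_{k,\ell}}{2^\ell}}+\frac{7L}{3(2^\ell-1)},\\
b(\Delta)&=\min_{\lambda\in\Lambda}\ \frac4n\sqrt{\frac L\lambda}\ \big\|(nS+\lambda)^{1/2}\Delta(nS+\lambda)^{1/2}\big\|_* .
\end{align*}
At depth $d$, the center and the half-width are
\begin{equation}\label{eq:center}
\hat V_{k,d}=\tr\{(P_k-Q_{k,d})S\}+\sum_{\ell=d}^J\bar\zeta_{k,\ell},\qquad
w_{k,d}=b(P_k-Q_{k,d})+\sum_{\ell=d}^Jr_{k,\ell}.
\end{equation}
Let $(\hat V_k,w_k)$ be the pair at a depth that minimizes $w_{k,d}$. Our interval is
\[
\mathrm{CI}_k=\left[\frac{\hat V_k-w_k}{\tr S+\sqrt{L/n}},\ \frac{\hat V_k+w_k}{\tr S-\sqrt{L/n}}\right]\cap[0,1],
\]
with upper endpoint $1$ if its denominator is not positive. The whole band requires $J+1$ fits of PCA.

\begin{theorem}[Simultaneous coverage]\label{thm:coverage}
Under \eqref{eq:model}, with probability at least $1-\alpha$, the following hold for all $k\le\min(n,p)$:
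\[
|\hat V_k-V_k|\le w_k,\qquad \PVE_k\in\mathrm{CI}_k,\qquad
\mathrm{length}(\mathrm{CI}_k)\le\frac{6\,(w_k+\sqrt{L/n})}{\tr\Sigma}.
\]
\end{theorem}

\subsection{Hypothesis tests and point estimates}

Because coverage is simultaneous, $\PVE_{\hat k}\in\mathrm{CI}_{\hat k}$ with probability at least $1-\alpha$ for any data-dependent $\hat k$. This includes an elbow chosen by eye. Rejecting $\PVE_k\le\beta$ whenever $\mathrm{CI}_k$ lies above $\beta$ controls the familywise error rate over all $k$ and $\beta$. Differences of consecutive intervals cover the PVE of the individual components. Finally, any point of $\mathrm{CI}_k$ is an estimate of $\PVE_k$ whose error is bounded, on the coverage event, by the length of the interval.

\section{Width of the confidence band}\label{sec:width}

From now on $\alpha\ge1/n$, so that $\log n\le L\le4\log n$. The letters $c,C,C_0,C_1,\dots$ denote positive universal constants.

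\subsection{Upper and lower bounds}

We say that the distribution has \emph{kurtosis at most} $\kappa\ge1$ if
\begin{equation}\label{eq:kurtosis}
\EE\langle X_1-\mu,v\rangle^4\le\kappa\,(v^\top\Sigma v)^2\qquad\text{for all }v\in\RR^p .
\end{equation}
This holds, with $\kappa$ independent of $p$, for linear images of independent variables of bounded kurtosis and for log-concave laws. It also holds for mixtures of centered laws of these types with weights bounded below, for which quadratic forms need not concentrate. Put
\[
\Gamma_k=\log\frac{n}{\min(1,\,a_k-a_{k+1})}.
\]
This quantity is observed, and it is of order $\log n$ whenever the gap exceeds a fixed negative power of $n$.

\begin{theorem}[Width of the band]\label{thm:width}
Under \eqref{eq:model}, with probability at least $1-Cn^{-7}$, the following hold for all $k\le\min(n,p)$.
\begin{enumerate}
\item[(a)] For every distribution,
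\[
w_k\le C\min\left\{L\sqrt{\frac kn},\ L^{3/2}\,\Gamma_k\sqrt{\frac{a_k+L}{n}}\right\}\le C'L^2\,\Gamma_k^{1/2}\,n^{-1/4}.
\]
\item[(b)] If the kurtosis is at most $\kappa$, then
\[
w_k\le C\kappa^2L^5\,\Gamma_k\,n^{-1/2}.
\]
The factor $\Gamma_k$ can be omitted whenever $a_k\ge C\kappa^2L^7$.
\end{enumerate}
\end{theorem}

The last condition asks only that the $k$th eigenvalue of the sample covariance $C_n/n$ exceed $C\kappa^2L^7/n$. For such $k$ no gap of any kind is needed.

\begin{theorem}[Optimality of the rate]\label{thm:lower}
Let $1\le k\le cn$ and $p\ge9k$. Consider all distributions satisfying \eqref{eq:model} with $\tr\Sigma=1/4$ and kurtosis at most $12$. If an interval covers $\PVE_k$ with probability at least $0.9$ under each of them, then under one of them its length is at least $1/(20\sqrt n)$ with probability at least $1/2$.
\end{theorem}

\begin{remark}[Unbounded data]\label{rem:unbounded}
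Suppose that \eqref{eq:kurtosis} holds with $\kappa\le n^2/64$, and that some set of diameter $1$, which need not be known, has probability at least $1-n^{-2}$. Conditioning on that set changes the law of the sample by at most $1/n$ in total variation. By Cauchy--Schwarz, it changes the variance in each direction by a factor $1\pm2\sqrt\kappa/n$, and the kurtosis remains at most $C\kappa$. Hence the band, widened by $C\sqrt\kappa/n$, has coverage $1-\alpha-1/n$, and Theorem~\ref{thm:width} holds with an additional failure probability $1/n$. For Gaussian data, a ball of squared radius $C\log n\cdot\tr\Sigma$ suffices.
\end{remark}

\subsection{Sample eigenvalues and the stability of PCA}

Theorem~\ref{thm:width} requires that few eigenvalues cross the $k$th position when observations are deleted. The next result shows that sampling noise spreads out the eigenvalues, whatever the population spectrum may be. In mathematical physics, bounds of this kind are named after Wegner (1981). Let $A_t=\sum_{i\le t}(X_i-\mu)(X_i-\mu)^\top$.

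\begin{proposition}[Anti-concentration of sample eigenvalues]\label{prop:density}
Assume \eqref{eq:model} and \eqref{eq:kurtosis}, and put $K=C_1\kappa^{3/2}L^2$ and $\tau_0=C_2\kappa^2L^7$. Let $n/2\le t\le n$ and $z=\tau+\ii s$, where $\tau_0\le\tau\le n$ and $K\tau/\sqrt n\le s\le\tau$. With probability at least $1-Cn^{-10}$,
\[
\frac1n\sum_j\frac{a_j(A_t)}{|a_j(A_t)-z|}+\tr\big(\Sigma\,|A_t-z|^{-1}\big)\le\frac{CL^{5/2}}{\sqrt\tau}.
\]
\end{proposition}

There can be as many as $n/\tau$ eigenvalues of size $\tau$. The proposition says that, for $s\le\tau/2$, an interval of length $s$ around $\tau$ contains at most $CL^{5/2}(n/\tau)(s/\sqrt\tau)$ of them.

We measure changes in a projection by the weighted trace norm
\[
\|\Delta\|_{(\lambda)}=\|M_\lambda^{1/2}\Delta M_\lambda^{1/2}\|_*,\qquad M_\lambda=n\Sigma+\lambda .
\]

\begin{proposition}[Stability of the leading eigenspace]\label{prop:stability}
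Under \eqref{eq:model}, with probability at least $1-Cn^{-7}$, the following hold for all $k$ and all $1\le m\le n/2$.
\begin{enumerate}
\item[(a)] With $\lambda=\max(a_k,C_0L)$, we have $\|P_k-P_{k,n-m}\|_{(\lambda)}\le Cm\lambda\Gamma_k$.
\item[(b)] If \eqref{eq:kurtosis} holds, $K\le\sqrt n/2$ and $a_k\ge2\tau_0$, then
\[
\|P_k-P_{k,n-m}\|_{(a_k)}\le C\kappa^{3/2}L^{9/2}\sqrt{na_k}+CL^{7/2}\min\{m\sqrt{a_k},\ \sqrt{mn}\}.
\]
\end{enumerate}
\end{proposition}

The term $\sqrt{mn}$ explains the rate. Deleting $m$ observations changes the squared length of a projected test point by about $\sqrt{m/n}$. Averaging this change over $m$ held-out points leaves an error of about $n^{-1/2}$ at each level of \eqref{eq:telescope}.

\section{Discussion}\label{sec:discussion}

The population PVE of the components fitted to the full sample can be certified without a noise model, for every number of components at once. Under bounded kurtosis, this can be done at the parametric rate up to logarithms, even when $k$ is comparable to $n$ and the sample PVE is inconsistent.

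The results have three limitations. First, we have not determined the optimal rate over all bounded distributions. It lies between $n^{-1/2}$ and $n^{-1/4}$, up to logarithmic factors in $n$ and in the observed gap. Second, coverage is simultaneous rather than conditional, and it relies on i.i.d.\ rows. It does not replace the conditional guarantee of Perry et al.\ (2024) for a fixed mean matrix. Third, we have not optimized the constants or the powers of $L$ and $\kappa$, and the band will be conservative at moderate sample sizes. Any sharper interval for a bounded mean can be substituted for $r_{k,\ell}$ without affecting validity.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bartz, D. (2016). Cross-validation based nonlinear shrinkage. arXiv:1611.00798.
\item Birman, M.\,S. and Solomyak, M.\,Z. (1975). Remarks on the spectral shift function. \emph{J. Soviet Math.} 3.
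\item Blanchard, G., Bousquet, O. and Zwald, L. (2007). Statistical properties of kernel principal component analysis. \emph{Mach. Learn.} 66.
\item Bousquet, O., Klochkov, Y. and Zhivotovskiy, N. (2020). Sharper bounds for uniformly stable algorithms. \emph{COLT}.
\item Cattell, R.\,B. (1966). The scree test for the number of factors. \emph{Multivariate Behav. Res.} 1.
\item Choi, Y., Taylor, J. and Tibshirani, R. (2017). Selecting the number of principal components: estimation of the true rank of a noisy matrix. \emph{Ann. Statist.} 45.
\item Fan, Z., Ma, R., Paquette, E. and Wang, Z. (2026). Anisotropic local law for non-separable sample covariance matrices. arXiv:2602.17960.
\item Giles, M.\,B. (2008). Multilevel Monte Carlo path simulation. \emph{Oper. Res.} 56.
\item Haddouche, M., Guedj, B. and Shawe-Taylor, J. (2020). Upper and lower bounds on the performance of kernel PCA. arXiv:2012.10369.
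\item Jolliffe, I.\,T. (2002). \emph{Principal Component Analysis}, 2nd ed. Springer.
\item Lam, C. (2016). Nonparametric eigenvalue-regularized precision or covariance matrix estimator. \emph{Ann. Statist.} 44.
\item Lamrani, L., Bongiorno, C. and Potters, M. (2025). Optimal data splitting for holdout cross-validation in large covariance matrix estimation. arXiv:2503.15186.
\item Langford, J. and Shawe-Taylor, J. (2002). PAC-Bayes and margins. \emph{NIPS}.
\item Ledoit, O. and P\'ech\'e, S. (2011). Eigenvectors of some large sample covariance matrix ensembles. \emph{Probab. Theory Related Fields} 151.
\item Ma, R. and Misiakiewicz, T. (2026). The anisotropic local law for sample covariance matrices under quadratic-form concentration. arXiv:2609.09440.
\item Maurer, A. and Pontil, M. (2009). Empirical Bernstein bounds and sample variance penalization. \emph{COLT}.
\item Mirsky, L. (1960). Symmetric gauge functions and unitarily invariant norms. \emph{Quart. J. Math.} 11.
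\item Perry, R., Panigrahi, S., Bien, J. and Witten, D. (2024). Inference on the proportion of variance explained in principal component analysis. arXiv:2402.16725.
\item Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22.
\item Rei\ss, M. and Wahl, M. (2020). Nonasymptotic upper bounds for the reconstruction error of PCA. \emph{Ann. Statist.} 48.
\item Shawe-Taylor, J., Williams, C., Cristianini, N. and Kandola, J. (2005). On the eigenspectrum of the Gram matrix and the generalization error of kernel-PCA. \emph{IEEE Trans. Inform. Theory} 51.
\item Tropp, J.\,A. (2015). An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.} 8.
\item Wegner, F. (1981). Bounds on the density of states in disordered systems. \emph{Z. Phys. B} 44.
\item Wu, Y.-S., Zhang, Y., Ch\'erief-Abdellatif, B.-E. and Seldin, Y. (2024). Recursive PAC-Bayes: a frequentist approach to sequential prior updates with no information loss. arXiv:2405.14681.
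\end{list}}

\appendix
\section{Theory and proofs}

\subsection{Standard inequalities}

We write $a\lesssim b$ for $a\le Cb$, and use the following known results.
\begin{enumerate}
\item[(T1)] (Maurer and Pontil, 2009, Theorem 4.) For $m\ge2$ i.i.d.\ variables in an interval of length one, with unbiased sample variance $\hat v$, the sample mean is within $\sqrt{2\hat vu/m}+7u/\{3(m-1)\}$ of its expectation with probability at least $1-4e^{-u}$.
\item[(T2)] (Tropp, 2015, Theorem 7.7.1.) Let $\Xi_j$ be independent centered symmetric matrices with $\|\Xi_j\|\le\rho$ and $\sum\EE\Xi_j^2\preceq vD$, where $0\preceq D\preceq I$. For $x\ge\sqrt v+\rho/3$,
\[
\Pr\Big(\Big\|\sum\Xi_j\Big\|\ge x\Big)\le8(1+\tr D)\exp\Big(-\frac{x^2/2}{v+\rho x/3}\Big).
\]
This form follows from the cited one by raising the top eigenvalue of $D$ to $1$.
\item[(T3)] (Pinelis, 1994, Theorem 4.1.) For martingale differences $d_i$ and $\nu\ge2$,
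\[
\Big\|\sum d_i\Big\|_{L^\nu}\lesssim\sqrt\nu\,\Big\|\Big(\sum\EE_{i-1}d_i^2\Big)^{1/2}\Big\|_{L^\nu}+\nu\,\big\|\max|d_i|\big\|_{L^\nu}.
\]
\item[(T4)] For adapted $\xi_i\in[0,1]$, we have $\EE\exp(\sum\xi_i-2\sum\EE_{i-1}\xi_i)\le1$. Hence $\sum\xi_i\le2\sum\EE_{i-1}\xi_i+u$ with probability at least $1-e^{-u}$.
\item[(T5)] (Mirsky, 1960.) For symmetric $H$ and $H'$, $\sum_j|a_j(H)-a_j(H')|\le\|H-H'\|_*$.
\end{enumerate}
If $0\preceq M\preceq M'$, then $M^{1/2}=TM'^{1/2}$ for a contraction $T$, so
\begin{equation}\label{eq:monotone}
\|M^{1/2}\Delta M^{1/2}\|_*\le\|M'^{1/2}\Delta M'^{1/2}\|_* .
\end{equation}

\subsection{Proofs of Section 3 results}

\begin{proof}[Proof of Theorem~\ref{thm:coverage}]
Given the first $n-2^{\ell+1}$ observations, the variables $Z_j^\top\Delta_{k,\ell}Z_j$ with $j\le2^\ell$ are i.i.d., lie in $[-1/2,1/2]$, and have mean $\tr(\Delta_{k,\ell}\Sigma)$. By (T1), $|\bar\zeta_{k,\ell}-\tr(\Delta_{k,\ell}\Sigma)|\le r_{k,\ell}$ for all $k$ and $\ell$, except with probability $4nJe^{-L}$.

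Fix $\lambda\in\Lambda$, and apply (T2) to $\Xi_j=(n/N)M_\lambda^{-1/2}(Z_jZ_j^\top-\Sigma)M_\lambda^{-1/2}$. Since $n/N\le3$, we can take $\rho=v=3/(2\lambda)$ and $D=M_\lambda^{-1/2}n\Sigma M_\lambda^{-1/2}$, for which $1+\tr D\le n$. Take $x=2\sqrt{L/\lambda}\le1/2$. Except with probability $8ne^{-L}$,
\[
\|M_\lambda^{-1/2}(nS-n\Sigma)M_\lambda^{-1/2}\|\le2\sqrt{L/\lambda}.
\]
On this event $M_\lambda\preceq2(nS+\lambda)$, and $|\tr\{\Delta(S-\Sigma)\}|\le(2/n)\sqrt{L/\lambda}\,\|\Delta\|_{(\lambda)}$ for every symmetric $\Delta$. By \eqref{eq:monotone}, if the event holds for all $\lambda\in\Lambda$, then $|\tr\{\Delta(S-\Sigma)\}|\le b(\Delta)$ for every $\Delta$.

By Hoeffding's inequality, $|\tr S-\tr\Sigma|\le\sqrt{L/n}$ except with probability $2e^{-L}$. The total failure probability is at most $n(12J+25)e^{-L}\le5n^2e^{-L}=\alpha$. Now \eqref{eq:telescope} gives $|\hat V_{k,d}-V_k|\le w_{k,d}$ for all $k$ and $d$, which proves the first two claims.

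For the length, write $T=\tr\Sigma$ and $\epsilon=\sqrt{L/n}$. The claim is trivial if $\epsilon>T/4$. Otherwise the two denominators lie in $[T,T+2\epsilon]$ and $[T-2\epsilon,T]$. The endpoints are then within $2(w_k+\epsilon)/T$ and $4(w_k+\epsilon)/T$ of $\PVE_k$, respectively.
\end{proof}

\subsection{Preliminaries for Section 4 results}

``With high probability'' (w.h.p.) means with probability at least $1-Cn^{-10}$. We intersect $O(n^3)$ such events. By enlarging $C$, we may assume that $n$ exceeds any given universal constant. Put $x_i=X_i-\mu$, so that $\|x_i\|\le1$, and let $x_{n+1}$ be a further independent copy.

\paragraph{Matrix concentration.}
Let $\chi$ be a deterministic real function with $|\chi|\le1$, and let $t\le n+1$ and $\lambda,u\ge1$. By (T2) with $\rho=2/\lambda$ and $v=t/(n\lambda)$, with probability at least $1-16ne^{-u}$,
\begin{equation}\label{eq:bernstein}
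\Big\|M_\lambda^{-1/2}\sum_{i\le t}\big\{\chi(x_i)x_ix_i^\top-\EE\,\chi(x_i)x_ix_i^\top\big\}M_\lambda^{-1/2}\Big\|\lesssim\sqrt{\frac{ut}{n\lambda}}+\frac u\lambda .
\end{equation}
Let $\mathcal E_t(\lambda)$ be the event that the left side with $\chi\equiv1$ is at most $1/8$. It increases with $\lambda$, and it fails with probability at most $Cne^{-c\lambda}$. On this event, for $n/4\le t\le n+1$,
\begin{equation}\label{eq:sandwich}
M_\lambda\preceq8(A_t+\lambda),\qquad A_t\preceq\tfrac54n\Sigma+\tfrac18\lambda .
\end{equation}

Call $H\succeq0$ \emph{$\lambda$-regular} if $M_\lambda\preceq16(H+\lambda)$. This property is preserved by taking convex combinations and by increasing $H$. We have $C_t=A_t-t\bar x_t\bar x_t^\top$, and $t\|\bar x_t\|^2\lesssim L$ w.h.p.\ by the bounded differences inequality. Also $nS\preceq3A_n$. Hence, for a large constant $C_0\ge16$, the following holds except with probability $Cn^{-9}$:
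\begin{equation}\label{eq:good}
\begin{gathered}
\text{for all $n/2\le t\le n$ and $\lambda\ge C_0L$:}\\
t\|\bar x_t\|^2\lesssim L,\qquad A_t\text{ and }C_t\text{ are $\lambda$-regular},\qquad nS+\lambda\preceq4M_\lambda .
\end{gathered}
\end{equation}

\paragraph{Quadratic forms.}
Let $\xi$ be centered with covariance $\Sigma$. Diagonalizing $\Sigma^{1/2}\Delta\Sigma^{1/2}$ and applying Minkowski's inequality gives
\begin{equation}\label{eq:quad}
\EE|\xi^\top\Delta\xi|\le\|\Sigma^{1/2}\Delta\Sigma^{1/2}\|_*,\qquad
\EE(\xi^\top\Delta\xi)^2\le\kappa\|\Sigma^{1/2}\Delta\Sigma^{1/2}\|_*^2,
\end{equation}
the second when $\xi$ has kurtosis at most $\kappa$. For $\Delta\succeq0$ the trace norm equals $\tr(\Sigma\Delta)$. In particular, $\EE|\xi^\top u|^4\le\kappa(u^*\Sigma u)^2$ for complex $u$.

\paragraph{Rank-one updates.}
Let $z=\tau+\ii s$ with $\tau,s>0$, and put $G=(H-z)^{-1}$ and $q=y^\top Gy$. Then
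\begin{equation}\label{eq:sm}
(H+yy^\top-z)^{-1}=G-\frac{Gyy^\top G}{1+q},\qquad y^\top(H+uyy^\top-z)^{-1}y=\frac q{1+uq}.
\end{equation}
Integrating the imaginary part of the second identity gives the spectral averaging formula (cf.\ Birman and Solomyak, 1975):
\begin{equation}\label{eq:average}
\int_0^1y^\top|H+uyy^\top-z|^{-2}y\,du=\frac{\arg(1+q)}s\le\frac\pi s\min(1,|q|).
\end{equation}
The function $f_z(a)=a/|a-z|$ satisfies $|f_z'(a)|\le1/\tau+2\tau/|a-z|^2$ for $a\ge0$. Hence, for $H\succeq0$,
\begin{equation}\label{eq:increment}
|\tr f_z(H+yy^\top)-\tr f_z(H)|\le\frac{\|y\|^2}\tau+\frac{2\pi\tau}s\min(1,|q|).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:density}}

We first bound the contribution of a data-dependent subset of the observations. The argument is that of the margin bounds of Langford and Shawe-Taylor (2002).

\begin{lemma}[Arbitrary subsamples]\label{lem:subsets}
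Assume \eqref{eq:kurtosis}, and let $\tau\ge1$ and $t\le n+1$. W.h.p., every $\mathcal B\subseteq\{1,\dots,t\}$ satisfies
\[
\sum_{i\in\mathcal B}x_ix_i^\top\preceq C\big(\sqrt{\kappa|\mathcal B|/n}+L^2/\tau\big)M_\tau .
\]
\end{lemma}

\begin{proof}
Put $y_i=M_\tau^{-1/2}x_i$. Then $\|y_i\|^2\le1/\tau$, and $\EE\langle y_i,v\rangle^4\le\kappa/n^2$ for unit vectors $v$. Fix a level $\gamma=2^{-j}/\tau$ with $0\le j\le\lceil\log_2n\rceil$. Let $g(y,\theta)=1\{\langle y,\theta\rangle^2\ge\gamma\}$, and let $\pi_v=N(v,\sigma^2I)$ with $\sigma^2=\gamma\tau/(8L)$.

Integrate the exponential bound in (T4) over $\theta\sim\pi_0$, then apply Markov's inequality and the variational formula for relative entropy. With probability at least $1-e^{-11L}$, every unit vector $v$ satisfies
\[
\sum_{i\le t}\int g(y_i,\theta)\,d\pi_v\le2t\int\EE g(y_1,\theta)\,d\pi_v+\frac1{2\sigma^2}+11L .
\]
If $\langle y_i,v\rangle^2\ge\gamma$, then the $i$th term on the left is at least $1/2$. The integral on the right is at most $\Pr(\langle y_1,v\rangle^2\ge\gamma/4)+2e^{-L}\le16\kappa/(n\gamma)^2+2/n$. Therefore
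\[
\#\{i:\langle y_i,v\rangle^2\ge\gamma\}\lesssim\frac\kappa{n\gamma^2}+\frac L{\gamma\tau}.
\]
Summing over the $O(L)$ levels,
\[
\sum_{i\in\mathcal B}\langle y_i,v\rangle^2\lesssim\frac1\tau+\sum_\gamma\Big\{\gamma\min\Big(|\mathcal B|,\frac\kappa{n\gamma^2}\Big)+\frac L\tau\Big\}\lesssim\sqrt{\frac{\kappa|\mathcal B|}n}+\frac{L^2}\tau.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Implied constants in this proof do not depend on $C_1$ and $C_2$, once these exceed universal thresholds. Let $G_t=(A_t-z)^{-1}$, and define
\[
U_t=\frac1n\tr f_z(A_t),\qquad W_t=\frac1n\tr(A_t\im G_t),\qquad Y_t=\tr(\Sigma|G_t|),\qquad \omega=\EE U_t+\tau^{-1/2}.
\]
Put $\nu=\lceil L\rceil$. We will show that $\|U_t\|_{L^\nu}+\|Y_t\|_{L^\nu}\lesssim\omega\lesssim L^{5/2}\tau^{-1/2}$. Markov's inequality then proves the proposition.

All resolvents have norm at most $1/s\le\sqrt n$. Since $\tau\ge C_2L^7$, the complements of the events $\mathcal E_{t'}(\tau)$ with $|t'-t|\le1$ contribute at most $n^{-10}$ to each expectation and $L^\nu$ norm below. The exceptional events of \eqref{eq:bernstein} and Lemma~\ref{lem:subsets} contribute $O(n^{-9})$ to the expectations in which they appear. We omit these terms, which are smaller than the bounds we obtain.

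Call an eigenvalue $a$, with unit eigenvector $v$, \emph{high} if $a\ge\tau/2$ and \emph{low} otherwise. In the high case, \eqref{eq:sandwich} gives $\frac35a\le nv^\top\Sigma v\le v^\top M_\tau v\le24a$. In the low case, $|a-z|\ge\tau/2$. Splitting the spectrum in this way,
\begin{equation}\label{eq:compare}
Y_t\lesssim U_t+1/\tau,\qquad W_t\lesssim\tr(\Sigma\im G_t)+1/\tau,
\end{equation}
and the same holds at $t\pm1$.

\emph{Step 1: moments.} Let $U^{(i)}$, $G^{(i)}$ and $Y^{(i)}$ be computed from $A_t-x_ix_i^\top$. By \eqref{eq:increment} and $\tau/s\le\sqrt n/K$,
\[
|U_t-U^{(i)}|\lesssim\frac1{n\tau}+\frac{\min(1,|x_i^\top G^{(i)}x_i|)}{K\sqrt n}.
\]
In particular, $|U_{t\pm1}-U_t|\lesssim\tau^{-1/2}$. The Doob martingale differences of $U_t$ are $(\EE_i-\EE_{i-1})(U_t-U^{(i)})$. By \eqref{eq:quad}, their conditional variances are at most $C(n\tau)^{-2}+C\kappa\,\EE_{i-1}(Y^{(i)})^2/(K^2n)$. Thus (T3), Minkowski's inequality and \eqref{eq:compare} give
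\[
\|U_t-\EE U_t\|_{L^\nu}\lesssim\frac{\sqrt{\kappa L}}K\|Y_{t-1}\|_{L^\nu}+\tau^{-1/2}\lesssim\frac1{C_1}\|U_t\|_{L^\nu}+\tau^{-1/2}.
\]
For large $C_1$ the term in $U_t$ can be absorbed. Hence
\begin{equation}\label{eq:moments}
\|U_{t'}\|_{L^\nu}+\|Y_{t'}\|_{L^\nu}\lesssim\omega\qquad(|t'-t|\le1).
\end{equation}

\emph{Step 2: fluctuation of a quadratic form.} Put $y=x_{t+1}$, and define
\[
q=y^\top G_ty,\qquad q^+=y^\top G_{t+1}y=\frac q{1+q},\qquad \bar q=\bar q(y)=y^\top(\EE G_t)y .
\]
We do not claim that $q$ is close to a constant, only that it is close to the deterministic function $\bar q$ of $y$. By \eqref{eq:quad} and \eqref{eq:moments}, $\EE|\bar q|^2\le\EE|q|^2\lesssim\kappa\omega^2$.

Let $u=G_ty$. By \eqref{eq:sandwich},
\[
u^*\Sigma u\le\frac8n\,y^\top(A_t+\tau)|G_t|^2y=\frac8n\Big(\re q+\frac{2\tau}s\im q\Big).
\]
Both $(\re q)_+/|1+q|$ and $\im q/|1+q|$ are at most $2|q|$. Therefore
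\begin{equation}\label{eq:ward}
\frac{u^*\Sigma u}{|1+q|}\lesssim\frac{|q|}{K\sqrt n}.
\end{equation}
The same bound holds for $u'=G_{t-1}x_t$ and $q'=x_t^\top G_{t-1}x_t$. Apply the Efron--Stein inequality conditionally on $y$, use \eqref{eq:sm}, and then integrate over $y$ by \eqref{eq:quad}. This gives
\begin{equation}\label{eq:delta}
\delta^2:=\EE|q-\bar q|^2\le t\,\EE\frac{|y^\top u'|^4}{|1+q'|^2}\le n\kappa\,\EE\frac{(u'^*\Sigma u')^2}{|1+q'|^2}\lesssim\frac{\kappa^2\omega^2}{K^2}.
\end{equation}

\emph{Step 3: a weighted leave-one-out identity.} Let $\chi$ be a deterministic complex function with $|\chi|\le1$. Put $\Sigma_\chi=\EE\,\chi(y)yy^\top$ and $S_\chi=(t+1)^{-1}\sum_{i\le t+1}\chi(x_i)x_ix_i^\top$. Independence gives $\EE\chi(y)q=\EE\tr(G_t\Sigma_\chi)$, and exchangeability gives $\EE\chi(y)q^+=\EE\tr(G_{t+1}S_\chi)$. Hence
\[
\EE\,\chi(y)(q-q^+)=\EE\tr\{G_{t+1}(\Sigma_\chi-S_\chi)\}+\EE\frac{u^\top\Sigma_\chi u}{1+q}.
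\]
Since $|u^\top\Sigma_\chi u|\le u^*\Sigma u$, the last term is $O(\omega/\sqrt n)$ by \eqref{eq:ward}. Expand the trace in the eigenvectors of $A_{t+1}$. By \eqref{eq:bernstein} for $\re\chi$ and $\im\chi$, the high eigenvalues contribute $O(\sqrt{L/\tau}\,U_{t+1})$. The low ones contribute at most $4/\tau$. So
\begin{equation}\label{eq:stein}
|\EE\,\chi(y)(q-q^+)|\lesssim\sqrt{L/\tau}\ \omega .
\end{equation}

\emph{Step 4: atypical observations.} Let $\mathcal B$ be the set of $i\le t+1$ for which $x_i^\top(A_{t+1}-x_ix_i^\top-z)^{-1}x_i$ differs from $\bar q(x_i)$ by more than $1/4$. Then $\EE|\mathcal B|\le16(t+1)\delta^2$. We use exchangeability, then Lemma~\ref{lem:subsets} on the high eigenvectors and the trivial bound on the low ones:
\begin{align}
\EE|q^+|1\{|q-\bar q|>\tfrac14\}&\le\frac1{t+1}\EE\tr\Big(|G_{t+1}|\sum_{i\in\mathcal B}x_ix_i^\top\Big)\notag\\
&\lesssim\EE\Big[\big(\sqrt{\kappa|\mathcal B|/n}+L^2/\tau\big)U_{t+1}\Big]+\frac1\tau
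\lesssim\sqrt\kappa\,\delta\omega+\sqrt{L/\tau}\ \omega .\label{eq:atypical}
\end{align}
The last step uses Cauchy--Schwarz, \eqref{eq:moments} and $\tau\ge L^3$.

\emph{Step 5: a self-consistent inequality.} Write $\psi(q)=q^2/(1+q)=q-q^+$. Choose $\chi$ to vanish where $|\bar q|>1/4$, and to satisfy $\chi\psi(\bar q)=|\psi(\bar q)|$ elsewhere. Then
\[
\Theta:=\EE|\bar q|^21\{|\bar q|\le\tfrac14\}\le\tfrac54\,\EE\,\chi\psi(\bar q).
\]
On $\{|\bar q|\le1/4\}$, considering separately the cases $|q-\bar q|\le1/4$ and $|q-\bar q|>1/4$ gives
\[
|\psi(q)-\psi(\bar q)|\lesssim|q-\bar q|\,|\bar q|+|q-\bar q|^2+|q^+|1\{|q-\bar q|>\tfrac14\}.
\]
Combining this with \eqref{eq:delta}, \eqref{eq:stein} and \eqref{eq:atypical},
\[
\Theta\lesssim\sqrt{L/\tau}\ \omega+\sqrt\kappa\,\delta\omega+\delta^2\lesssim\sqrt{L/\tau}\ \omega+\frac{\omega^2}{C_1L^2}.
\]
Moreover, $\EE\tr(\Sigma\im G_t)=\EE\im\bar q\le\sqrt\Theta+4\EE|\bar q|^2$. By \eqref{eq:compare},
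\begin{equation}\label{eq:W}
\EE W_t\lesssim(L/\tau)^{1/4}\omega^{1/2}+\frac\omega{\sqrt{C_1}\,L}+\kappa\omega^2 .
\end{equation}

\emph{Step 6: continuity in $s$.} Regard $U_t$, $W_t$ and $\omega$ as functions of $s$. Since $|a-z|^{-1}\le\sqrt2\int_s^\infty\{(a-\tau)^2+s'^2\}^{-1}ds'$, we have
\[
U_t(s)\le\sqrt2\int_s^\tau W_t(s')\frac{ds'}{s'}+\frac{\sqrt2}\tau .
\]
The function $\omega$ is nonincreasing, and $\log(\tau/s)\le L$. Thus \eqref{eq:W} yields
\[
\omega\le C_3\big(L^{5/4}\tau^{-1/4}\omega^{1/2}+C_1^{-1/2}\omega+\kappa L\omega^2\big).
\]
Take $C_3\ge1$ and $C_1\ge16C_3^2$. Then $\omega\le\omega_+:=1/(4C_3\kappa L)$ implies $\omega\le\omega_-:=4C_3^2L^{5/2}\tau^{-1/2}$. If $C_2>256C_3^6$, then $\omega_-<\omega_+$. At $s=\tau$ we have $\omega\le2\tau^{-1/2}\le\omega_-$. Since $\omega$ is continuous in $s$, it cannot cross the interval $(\omega_-,\omega_+]$. Hence $\omega\le\omega_-$ for all $s\in[K\tau/\sqrt n,\tau]$.
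\end{proof}

\subsection{Proof of Proposition~\ref{prop:stability}}

We compare the projections with a smoothed step function. For $0<\eta\le\tau\le\lambda$, define
\[
\phi(a)=\frac{\arctan\{(a-\tau)/\eta\}+\arctan(\tau/\eta)}{\pi/2+\arctan(\tau/\eta)},\qquad h(a)=\frac{a+\lambda}{|a-\tau|+\eta}.
\]
The function $\phi$ increases from $\phi(0)=0$ to $1$, and it satisfies
\begin{equation}\label{eq:phi}
|\phi(a)-1\{a\ge\tau\}|\lesssim\frac\eta{|a-\tau-\ii\eta|},\qquad \phi(a)\le\frac{a\eta}{(\tau-a)^2}\quad(0\le a<\tau).
\end{equation}
If $H$ is $\lambda$-regular with orthonormal eigenvectors $v_j$, then
\begin{equation}\label{eq:diag}
\Big\|\sum_j\beta_jv_jv_j^\top\Big\|_{(\lambda)}\le16\sum_j\{a_j(H)+\lambda\}|\beta_j| .
\end{equation}

\begin{lemma}[Perturbation of the smoothed projection]\label{lem:perturb}
Let $H_0$ and $H_1$ be $\lambda$-regular, and put $H_u=H_0+u(H_1-H_0)$. If $-R\preceq H_1-H_0\preceq R$, then
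\begin{equation}\label{eq:path}
\|\phi(H_1)-\phi(H_0)\|_{(\lambda)}\lesssim\int_0^1\tr\{R\,h(H_u)\}\,du .
\end{equation}
If $H_1=H_0+yy^\top$, then
\begin{equation}\label{eq:rankone}
\|\phi(H_1)-\phi(H_0)\|_{(\lambda)}\lesssim\|y\|^2+\lambda\log(e\lambda/\eta)\min\big(1,\ y^\top|H_0-\tau-\ii\eta|^{-1}y\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\arctan\{(a-\tau)/\eta\}=\int_\eta^\infty\re(a-\tau-\ii s)^{-1}ds$. So the derivative of $\phi(H_u)$ is a bounded multiple of $\int_\eta^\infty\re\{G(H_1-H_0)G\}\,ds$, where $G=(H_u-\tau-\ii s)^{-1}$. For any real vector $y$,
\[
\|M_\lambda^{1/2}Gyy^\top GM_\lambda^{1/2}\|_*=y^\top G^*M_\lambda Gy\le16\,y^\top(H_u+\lambda)|G|^2y .
\]
Write $H_1-H_0=R_1-R_2$ with $R_1,R_2\succeq0$ and $R_1+R_2=R$, and expand $R_1$ and $R_2$ into rank-one terms. Since $\int_\eta^\infty\{(a-\tau)^2+s^2\}^{-1}ds\le2/(|a-\tau|+\eta)$, this proves \eqref{eq:path}.

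Next,
\[
h(a)\le1+\frac{2\lambda}{|a-\tau|+\eta}\le3+2\lambda\int_\eta^\lambda\frac{ds}{(a-\tau)^2+s^2}.
\]
Take $R=yy^\top$ in \eqref{eq:path} and apply \eqref{eq:average} at each $s\ge\eta$. There $|q|\le y^\top|H_0-\tau-\ii\eta|^{-1}y$, which gives \eqref{eq:rankone}.
\end{proof}

\begin{lemma}[Removing the smoothing]\label{lem:round}
Let $H$ be $\lambda$-regular, with $\tr H\le n$ and $a_{k+1}(H)\le4\lambda$. Let $P'$ project onto $k$ leading eigenvectors of $H$. For every orthogonal projection $P$ of rank $k$,
\[
\|P'-P\|_{(\lambda)}\lesssim\|\phi(H)-P\|_{(\lambda)}+n\eta/\lambda .
\]
\end{lemma}

\begin{proof}
Bound $\|P'-\phi(H)\|_{(\lambda)}$ by \eqref{eq:diag}, with $\beta_j=1\{j\le k\}-\phi(a_j(H))$. By (T5),
\[
\sum_j|\beta_j|\le\|P-\phi(H)\|_*\le\lambda^{-1}\|P-\phi(H)\|_{(\lambda)}.
\]
This controls the terms with $a_j(H)\le4\lambda$. At most $n/(4\lambda)$ terms remain. They have $j\le k$, and each is $O(\eta)$ by \eqref{eq:phi}.
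\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
We work on the event \eqref{eq:good} and put $t=n-m$. Recall that $C_i=C_{i-1}+y_iy_i^\top$, where $y_i=\sqrt{(i-1)/i}\,(X_i-\bar X_{i-1})$ has norm at most $1$. In particular, $C_t\preceq C_n$.

\emph{Part (a).} Assume that $g=\min(1,a_k-a_{k+1})$ is positive, since otherwise there is nothing to prove. Take $\tau=a_k-g/2$ and $\eta=g^2/n^2$. Every eigenvalue of $C_n$ is at distance at least $g/2$ from $\tau$. By \eqref{eq:phi} and \eqref{eq:diag},
\[
\|\phi(C_n)-P_k\|_{(\lambda)}\lesssim\frac{n\eta\lambda}g+\frac{n\eta\lambda}{g^2}\lesssim\lambda .
\]
Since $\log(e\lambda/\eta)\lesssim\Gamma_k$, applying \eqref{eq:rankone} $m$ times gives $\|\phi(C_n)-\phi(C_t)\|_{(\lambda)}\lesssim m\lambda\Gamma_k$. Lemma~\ref{lem:round} with $H=C_t$ completes the proof.

\emph{Part (b).} Let $\tau$ be the multiple of $1/n$ with $\tau\le a_k<\tau+1/n$, and take $\lambda=\tau$. There are at most $n^2$ possible values of $\tau$, so we may treat it as fixed and take a union bound. The norms $\|\cdot\|_{(\tau)}$ and $\|\cdot\|_{(a_k)}$ agree within a factor $2$. Put $\eta_0=K\tau/\sqrt n\in[1/n,\tau/2]$ and $\omega_0=L^{5/2}\tau^{-1/2}$. By Proposition~\ref{prop:density}, we may assume that
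\begin{equation}\label{eq:dos}
n^{-1}\tr f_z(A_i)+\tr(\Sigma|A_i-z|^{-1})\lesssim\omega_0\qquad(n/2\le i\le n)
\end{equation}
at $z=\tau+\ii\eta_0$. By monotonicity, it then holds at $z=\tau+\ii\eta$ for every $\eta\in[\eta_0,\tau]$.

Fix such an $\eta$. Since $a_j\ge\tau$ for $j\le k$ and $a_j\le\tau+\eta$ for $j>k$, \eqref{eq:phi} gives $(a_j+\tau)|\phi(a_j)-1\{j\le k\}|\lesssim\eta f_z(a_j)$ for every $j$. By \eqref{eq:diag}, \eqref{eq:increment} and \eqref{eq:dos},
\[
\|\phi(C_n)-P_k\|_{(\tau)}\lesssim\eta\tr f_z(C_n)\lesssim\eta n\omega_0+\tau .
\]
Let $\beta\in\{1,n/t\}$. The differences $A_n-C_n$ and $\beta A_t-\beta C_t$ have rank at most one and norm $O(L)$. By \eqref{eq:rankone}, each changes $\phi$ by $O(\tau L)$ in $\|\cdot\|_{(\tau)}$. Lemma~\ref{lem:round} with $H=\beta C_t$ now gives
\begin{equation}\label{eq:reduce}
\|P_k-P_{k,t}\|_{(\tau)}\lesssim\|\phi(\beta A_t)-\phi(A_n)\|_{(\tau)}+\eta n\omega_0+\tau L .
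\end{equation}
Note that $\eta_0n\omega_0+\tau L^2\lesssim\kappa^{3/2}L^{9/2}\sqrt{n\tau}$. It remains to consider two ranges of $m$.

\emph{Case $m\le n/\tau$.} Take $\beta=1$ and $\eta=\eta_0$. By (T4) and \eqref{eq:dos}, w.h.p.
\[
\sum_{i=t+1}^n\min\big(1,\ x_i^\top|A_{i-1}-z|^{-1}x_i\big)\lesssim m\omega_0+L .
\]
Summing \eqref{eq:rankone} over these $i$ gives
\[
\|\phi(A_t)-\phi(A_n)\|_{(\tau)}\lesssim m+\tau L(m\omega_0+L)\lesssim L^{7/2}m\sqrt\tau+\tau L^2 .
\]
With \eqref{eq:reduce}, this is the claim, because $m\sqrt\tau\le\sqrt{mn}$ in this range.

\emph{Case $m>n/\tau$.} Take $\beta=n/t$, and write
\[
E=\beta A_t-A_n=\frac mt(A_t-t\Sigma)-\sum_{i>t}(x_ix_i^\top-\Sigma),\qquad \tilde E=M_\tau^{-1/2}EM_\tau^{-1/2}.
\]
We have $\|E\|_*\le2m$, and so $\|\tilde E\|_*\le2m/\tau$. By \eqref{eq:bernstein}, w.h.p.\ $\|\tilde E\|\le\varepsilon:=CL\sqrt{m/(n\tau)}$. Increasing $C_2$ if necessary, $\varepsilon\le1/256$. Put $R=M_\tau^{1/2}|\tilde E|M_\tau^{1/2}$, so that $-R\preceq E\preceq R\preceq\varepsilon M_\tau$. Take $\eta=\eta_0+128\varepsilon\tau\le\tau$, and apply \eqref{eq:path} along $H_u=A_n+uE$.

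Let $\Pi$ project onto the eigenvectors of $H_u$ with eigenvalue below $\tau/2$. There $h\lesssim1$, and regularity gives $\|M_\tau^{1/2}\Pi\|^2\le24\tau$. These eigenvectors therefore contribute $O(\tau\|\tilde E\|_*)=O(m)$ to $\tr\{Rh(H_u)\}$.

Every other eigenvector $v$, with eigenvalue $a$, satisfies $v^\top Rv\lesssim\varepsilon a$ and $h(a)\lesssim1+\tau/|a-z|$. Together these contribute at most a constant times $\varepsilon n+\varepsilon\tau\sum f_z(a)$. Since $\pm E\preceq16\varepsilon(A_n+\tau)$, Weyl's monotonicity theorem gives
\[
|a_j(H_u)-a_j(A_n)|\le16\varepsilon\{a_j(A_n)+\tau\}\le\tfrac12|a_j(A_n)-z|,
\]
where the second inequality uses the choice of $\eta$. Hence $f_z(a_j(H_u))\lesssim f_z(a_j(A_n))$ whenever $a_j(H_u)\ge\tau/2$. By \eqref{eq:dos},
\[
\|\phi(\beta A_t)-\phi(A_n)\|_{(\tau)}\lesssim m+\varepsilon\tau n\omega_0\lesssim L^{7/2}\sqrt{mn}.
\]
The term $(\eta-\eta_0)n\omega_0$ in \eqref{eq:reduce} is of the same order, which completes the proof.
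\end{proof}

\subsection{Proofs of Theorems~\ref{thm:width} and~\ref{thm:lower}}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
We work on the events of \eqref{eq:good} and Proposition~\ref{prop:stability}. For $C_0L\le\lambda\le n$, the grid $\Lambda$ has a point in $[\lambda,2\lambda]$. By \eqref{eq:monotone},
\begin{equation}\label{eq:b}
b(\Delta)\lesssim n^{-1}\sqrt{L/\lambda}\,\|\Delta\|_{(\lambda)}.
\end{equation}
Let $\sigma_{k,\ell}^2$ be the conditional second moment of $Z_1^\top\Delta_{k,\ell}Z_1$ given the first $n-2^{\ell+1}$ observations. By (T4), w.h.p.
\begin{equation}\label{eq:r}
r_{k,\ell}\lesssim\sigma_{k,\ell}\sqrt{L/2^\ell}+L/2^\ell .
\end{equation}
Under \eqref{eq:kurtosis}, $Z_1$ has kurtosis at most $(\kappa+3)/2\le2\kappa$. Since $|Z_1^\top\Delta_{k,\ell}Z_1|\le1$, \eqref{eq:quad} and \eqref{eq:monotone} give
\begin{equation}\label{eq:sigma}
\sigma_{k,\ell}^2\le\min\Big\{1,\ \frac{\|\Delta_{k,\ell}\|_{(\lambda)}}n,\ \frac{2\kappa\|\Delta_{k,\ell}\|_{(\lambda)}^2}{n^2}\Big\},
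\end{equation}
with the last entry available only under \eqref{eq:kurtosis}. In particular, $r_{k,J}\lesssim\sqrt{L/n}$. For $\ell<J$, we bound $\|\Delta_{k,\ell}\|_{(\lambda)}$ by the triangle inequality and Proposition~\ref{prop:stability}, with $m=2^{\ell+1}$ and $m=2^{\ell+2}$.

\emph{Part (a).} First take $d=J+1$ and $\lambda=\max(n/k,C_0L)$. Since $\|P_k\|_{(\lambda)}\le n+k\lambda$, \eqref{eq:b} gives $w_k\lesssim L\sqrt{k/n}$.

Next take $2^d\asymp\sqrt n$ and $\lambda=\max(a_k,C_0L)$. By Proposition~\ref{prop:stability}(a) and the second entry of \eqref{eq:sigma},
\[
b(P_k-Q_{k,d})\lesssim\Gamma_k\sqrt{L\lambda/n},\qquad r_{k,\ell}\lesssim\sqrt{L\lambda\Gamma_k/n}+L/2^\ell .
\]
Summing over at most $L$ levels gives $w_k\lesssim L^{3/2}\Gamma_k\sqrt{(a_k+L)/n}$. Because $a_k\le n/k$, this is $O(L^2\Gamma_k/\sqrt k)$. The minimum of the two bounds is at most their geometric mean, which is $O(L^2\Gamma_k^{1/2}n^{-1/4})$.

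\emph{Part (b).} If $K>\sqrt n/2$, the bound $w_k\lesssim L$ from part (a) already suffices. If $a_k<2\tau_0$, part (a) gives $w_k\lesssim\kappa L^5\Gamma_kn^{-1/2}$.

In the remaining case, let $\lambda=a_k$, and let $d$ be the smallest integer with $2^d\ge\max(\sqrt n,a_k)$. If $d>J$, then $a_k\gtrsim n$, so $k\lesssim1$ and part (a) applies. Otherwise, \eqref{eq:b} and Proposition~\ref{prop:stability}(b) give
\[
b(P_k-Q_{k,d})\lesssim\frac{\kappa^{3/2}L^5}{\sqrt n}+L^4\min\Big\{\frac{2^d}n,\ \sqrt{\frac{2^d}{na_k}}\Big\}\lesssim\frac{\kappa^{3/2}L^5}{\sqrt n}.
\]
By \eqref{eq:r} and the last entry of \eqref{eq:sigma}, for $d\le\ell<J$,
\[
r_{k,\ell}\lesssim\frac{\kappa^2L^5}{\sqrt n}\sqrt{\frac{a_k}{2^\ell}}+\frac{\sqrt\kappa\,L^4}{\sqrt n}+\frac L{2^\ell}.
\]
The first and third terms sum geometrically from $\ell=d$, and there are at most $L$ copies of the second. Hence $w_k\lesssim\kappa^2L^5n^{-1/2}$.
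\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\Pi_1$ and $\Pi_2$ project onto the first $k$ and the last $p-k$ coordinates. Under $F_\theta$, choose the first block with probability $\theta$ and the second otherwise. Fill the chosen block with independent random signs, set the other block to zero, and scale the vector to have norm $1/2$. Then
\[
\Sigma=\frac14\Big(\frac\theta k\Pi_1+\frac{1-\theta}{p-k}\Pi_2\Big),
\]
and the kurtosis is at most $3/\min(\theta,1-\theta)$. Take $\theta_0=1/2$ and $\theta_1=1/2+1/(10\sqrt n)$. Both laws belong to the stated class. The relative entropy between the two samples is at most $0.04$, so their total variation distance is below $0.15$.

Under $F_\theta$ the estimand is $\theta\xi_1+(1-\theta)\xi_2$, where $\xi_1=\tr(P_k\Pi_1)/k$ and $\xi_2=\tr(P_k\Pi_2)/(p-k)\le1/8$. Since $\tr(P_kC_n)\ge\tr(\Pi_1C_n)$, under $F_{\theta_0}$ we have
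\[
0\le\frac{1-\xi_1-\xi_2}8=\tr\{(\Pi_1-P_k)\Sigma\}\le\sqrt{2k}\,\|C_n/n-\Sigma\|_F .
\]
The expected Frobenius norm is at most $1/(2\sqrt n)$. For small $c$, Markov's inequality gives $\xi_1+\xi_2\ge3/4$, and hence $\xi_1-\xi_2\ge1/2$, with probability at least $0.9$.

Under $F_{\theta_0}$, the interval contains the estimand for $\theta_0$ with probability at least $0.9$, and the estimand for $\theta_1$ with probability at least $0.75$. All three events occur with probability at least $0.55$. The length is then at least $(\theta_1-\theta_0)(\xi_1-\xi_2)\ge1/(20\sqrt n)$.
\end{proof}

\end{document}
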